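\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TC}{\widetilde C}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\bf A Short Proof of the Bressan--Shen A Posteriori Estimate for Self-Similar Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Shen gave conditions under which a Galerkin approximation of the self-similar
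Euler equations, on a bounded domain, lies close to an exact solution. We give a short proof of
their theorem, with the same threshold on the residual and the same error bound. It consists of
one estimate along characteristics and one application of Schauder's fixed point theorem.
When the first Dirichlet eigenvalue of the domain is large, their smallness condition on the
discretization needs a correction. We supply one, and show by an example that a correction
cannot be avoided.
\end{abstract}

\section{Introduction}

In terms of the vorticity $\omega$ and the stream function $\psi$, an ideal fluid in the plane obeys
$$\omega_t+\nabla^\perp\psi\cdot\nabla\omega~=~0,\qquad\qquad \Delta\psi~=~\omega .$$
For $\mu>1/2$, the substitution $\omega=t^{-1}\Omega(x/t^\mu)$, $\psi=t^{2\mu-1}\Psi(x/t^\mu)$ leads to
\begin{equation}\label{SS}
(\nabla^\perp\Psi-\mu x)\cdot\nabla\Omega~=~\Omega,\qquad\qquad \Delta\Psi~=~\Omega .
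\end{equation}
Computations by Bressan and Shen \cite{BS} suggest that two different self-similar flows can
start from the same initial vorticity. As part of a program to validate them, they study (\ref{SS}) on a bounded
domain $\D$ whose smooth boundary consists of two disjoint closed sets $\Sigma_1,\Sigma_2$,
with smooth data
\begin{equation}\label{BC}
\Psi=g\quad\hbox{on }\partial\D,\qquad\qquad \Omega=h\quad\hbox{on }\Sigma_1 .
\end{equation}
Their main result \cite[Theorem 4.1]{BS} produces an exact solution near any Galerkin
approximation whose residual is below an explicit threshold.

The original proof has three parts. The first computes the variation of each characteristic,
and of the time and place where it meets the boundary, and then applies Gronwall's inequality in $L^2$.
The second is an induction that keeps a sequence of iterates regular, by means of a truncated H\"older seminorm.
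The third is a contraction estimate for a block operator in a weighted norm.
We replace them by two observations.
\begin{itemize}
\item[(i)] After subtracting two transport equations, the dependence of the vorticity on the
velocity is read off from a pointwise bound on $\nabla\Omega$, which is needed anyway.
\item[(ii)] The only large part of the linearized Newton map sends the Galerkin space into its
orthogonal complement. Hence a ball, cut down by a bound on the Galerkin component, is mapped into itself.
The gradient bound supplies compactness, so no iteration and no weighted norm are needed.
\end{itemize}

One point concerns the statement itself. The theorem of \cite{BS} requires a discretization
constant $\ve_0$ to be small. The explicit condition, given in the text before that theorem,
uses $1/\lambda_1$ for an operator norm whose value is $1/\sqrt{\lambda_1}$. Its derivation is therefore
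valid only for $\lambda_1\le1$. We prove the theorem on every domain. Our condition is the same as theirs
for $\lambda_1\le\gamma^2$, where $\gamma\ge1$ is the stability constant of the scheme, and is
stronger otherwise. With the original condition the statement is false in general.
Numbered references to \cite{BS}, and these comments, refer to the arXiv version.

Section~\ref{s:2} lists the assumptions, and Section~\ref{s:3} contains the transport estimate.
In Section~\ref{s:4} we find the fixed point, collect the constants, and state the theorem.
The counterexample, which plays no role in the proof, is in the Appendix.

The formulation of the problem, including the Newton map, is taken from \cite{BS}.
Applying Newton's method to the finite dimensional part only, and Schauder's theorem to a set with
separate bounds on the two components, is an idea of Nakao \cite{N1,N2}; see \cite{SNO} for an overview.
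Bounding the transported vorticity in a strong norm, and differences in a weak one, is customary in the
vorticity transport method of Alber \cite{Al}. The last step of Lemma~\ref{l:1} is a
Poincar\'e inequality along characteristics, of the kind used in \cite{AP}.

Self-similar flows on the whole plane are studied in \cite{BM,E} and, more recently, in \cite{Ch,H1}.
The computations of \cite{BS} are reexamined in \cite{TS}, and the preprint \cite{H2} obtains
non-uniqueness with $L^p$ vorticity by a different mechanism. We know of no other proof of the
a posteriori theorem.

\section{Setting and assumptions}\label{s:2}

We write $\|\cdot\|$ for the norm of $L^2(\D)$ and for the associated operator norm, and
$\|f\|_\Lip\doteq\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$. The spaces $\C^k$ are taken on $\overline\D$, and
matrices carry the operator norm. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian, and
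$\lambda_1$ the first eigenvalue of $-\Delta$. Then
\begin{equation}\label{poi}
\|\nabla\Delta^{-1}f\|^2~=~-\langle f,\Delta^{-1}f\rangle~\le~\|f\|^2/\lambda_1 .
\end{equation}
We use two classical theorems of Schauder. The operator $\Delta^{-1}$ is bounded from $\C^{0,1/2}$ to $\C^2$
\cite[Theorems 6.6 and 6.14]{GT}. A continuous map of a nonempty compact convex subset of a Banach space
into itself has a fixed point \cite[Theorem 11.1]{GT}.

Let $\Psi^g$ be the harmonic extension of $g$. To a vorticity $\Omega$ with $\Delta^{-1}\Omega\in\C^2$ we associate the field
$$\bq~\doteq~\nabla^\perp(\Delta^{-1}\Omega+\Psi^g)-\mu x,\qquad\qquad \operatorname{div}\bq=-2\mu,$$
and its flow $X(t,y)$. With $\Psi=\Delta^{-1}\Omega+\Psi^g$, the problem (\ref{SS})--(\ref{BC}) says that $\omega=\Omega$ solves
\begin{equation}\label{tr}
\bq\cdot\nabla\omega=\omega\quad\hbox{in }\D,\qquad\qquad\omega=h\quad\hbox{on }\Sigma_1 .
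\end{equation}

The Galerkin space $U$ is finite dimensional. It consists of Lipschitz functions, as in both examples
of \cite{BS} and as required in \cite[(4.15)]{BS}. Call $P$ and $Q=I-P$ the orthogonal projections of
$L^2(\D)$ on $U$ and on $V=U^\perp$. Fix an approximate solution $\Omega_0\in U$, with field $\bq_0$, and
set $\Sigma^*\doteq\Sigma_1\cap\operatorname{Supp}h$. The first assumption concerns $\bq=\bq_0$; here $\bn$ is the outer normal.
\begin{itemize}
\item[{\bf (A1)}] {\it There are $T^*,c_1>0$ such that the characteristic from each $y\in\Sigma^*$ stays
in $\D$ for $0<t<T(y)$ and reaches $\Sigma_2$ at a time $T(y)\le T^*$. Moreover,
$\bn\cdot\bq\le-c_1$ at its initial point and $\bn\cdot\bq\ge c_1$ at its final point.}
\end{itemize}
An arc that meets $\partial\D$ only at its endpoints, transversally, persists under $\C^1$ perturbations
of the field. Since $\Sigma^*$ is compact, we can fix $\delta_1>0$ as follows.
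\begin{itemize}
\item[{\bf (P1)}] {\it For every $\Omega$ in the convex set
$\N\doteq\{\Omega\,;~\|\Delta^{-1}(\Omega-\Omega_0)\|_{\C^2}\le\delta_1\}$,
the field $\bq$ satisfies {\bf (A1)}, with $T_1\doteq T^*+1$ in place of $T^*$ and a possibly smaller $c_1$.}
\end{itemize}
Let $M\ge\|\bq_0\|_{\C^1}$ and $M_1\doteq M+\delta_1$. All these fields satisfy $|D\bq|\le M_1$ and, for some constant $\TC$,
\begin{equation}\label{TC}
\|h\|_{\C^0}\sup_{\Sigma^*}\frac1{|\bn\cdot\bq|}
+\|Dh\|_{\C^0}\Big(1+\sup_{\Sigma^*}\frac{|\bq|}{|\bn\cdot\bq|}\Big)~\le~\TC .
\end{equation}

The characteristics in {\bf (A1)} are disjoint and fill a compact set $\D^*$. By Liouville's formula,
\begin{equation}\label{cv}
\int_{\D^*}G\,dx~=~\int_{\Sigma^*}\int_0^{T(y)}G(X(t,y))\,e^{-2\mu t}\,dt~|\bn\cdot\bq|(y)\,dy
\end{equation}
for every integrable $G$, where $dy$ is arc length. Define $\omega=\Lambda(\Omega)$ by
$$\omega(X(t,y))=e^th(y)\quad\hbox{on }\D^*,\qquad\qquad\omega=0\quad\hbox{elsewhere}.$$
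Lemma~\ref{l:1} shows that $\omega$ solves (\ref{tr}) and that $\Lambda$ has a directional derivative $D\Lambda$.
Let $A:U\to U$ be the restriction of $PD\Lambda(\Omega_0)$.
\begin{itemize}
\item[{\bf (A2)}] {\it $I-A$ is invertible on $U$, and $\|(I-A)^{-1}\|\le\gamma$ with $\gamma\ge1$.}
\item[{\bf (A3)}] {\it $\|\nabla\Delta^{-1}v\|\le\ve_0\|v\|$ for all $v\in V$.}
\end{itemize}
In \cite{BS} the last assumption is written $\|\Delta^{-1}Q\|<\ve_0$, without naming the norm. We take
the norm from $L^2$ to $H^1_0$, which is the one their argument needs. Remark~\ref{r:1} covers the other reading.

The operator $(I-AP)^{-1}$ equals $(I-A)^{-1}$ on $U$ and the identity on $V$, so its norm is at most $\gamma$.
The Newton map
\begin{equation}\label{ups}
\Ups(\Omega)~\doteq~(I-AP)^{-1}\bigl(\Lambda(\Omega)-AP\Omega\bigr)
~=~\Lambda(\Omega)+(I-A)^{-1}AP\bigl(\Lambda(\Omega)-\Omega\bigr)
\end{equation}
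has the same fixed points as $\Lambda$.

\section{Two preliminary lemmas}\label{s:3}

\subsection{Dependence of the vorticity on the velocity.}

\begin{lemma}\label{l:1}
For $\Omega\in\N$, the function $\Lambda(\Omega)$ is a $\C^1$ solution of (\ref{tr}), and
$\|\Lambda(\Omega)\|_\Lip\le e^{T_1}\|h\|_{\C^0}+\TC e^{(M_1+1)T_1}$.
If $\Delta^{-1}f\in\C^2$, then $\ve\mapsto\Lambda(\Omega+\ve f)\in L^2$ is $\C^1$ near $\ve=0$.
Its derivative $D\Lambda(\Omega)f$ at $\ve=0$ is linear in $f$, and
\begin{equation}\label{key}
\|D\Lambda(\Omega)f\|~\le~\kappa\,\|\nabla\Delta^{-1}f\|,\qquad\qquad
\kappa~\doteq~\frac{\TC\,e^{(M_1+1)T_1}}{2\sqrt{(M_1+1)(M_1+\mu)}}\,.
\end{equation}
\end{lemma}

\noindent{\bf Proof. 1.} Put $\bu=\nabla^\perp\Delta^{-1}f$, $\omega^\ve=\Lambda(\Omega+\ve f)$ and $\omega=\omega^0$,
and extend $\bq,\bu$ to $\C^1$ fields on the plane. For small $\ve$ the field $\bq+\ve\bu$ satisfies {\bf (A1)},
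with exit times continuous in $(\ve,y)$. Hence the set $\{(\ve,x)\,;~x\in\D^*_\ve\}$ is closed, and
$\omega^\ve(x)=0$ outside it. Near a point of this set, the backward characteristic from $x$ first meets the boundary
transversally, after a time $\tau$, at a point $\xi\in\Sigma_1$. There we have $\omega^\ve(x)=e^\tau h(\xi)$, both sides
being zero if $\xi\notin\Sigma^*$. By the implicit function theorem, $\tau$ and $\xi$ are $\C^1$ in $(\ve,x)$.
So is $\omega^\ve(x)$, and it solves (\ref{tr}) for the field $\bq+\ve\bu$.

\medskip\noindent{\bf 2.} On $\Sigma^*$ the tangential derivative of $\omega$ is $Dh$, and $\bq\cdot\nabla\omega=h$.
Solving for the normal derivative and using (\ref{TC}) gives $|\nabla\omega|\le\TC$ there.
For $0<s<t<T(y)$, the identity $\omega(x)=e^{t-s}\omega(X(s-t,x))$ holds near $x=X(t,y)$, and
$|D_xX(s-t,x)|\le e^{M_1(t-s)}$. Differentiating and letting $s\to0$, we get
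\begin{equation}\label{grad}
|\nabla\omega(X(t,y))|~\le~\TC\,e^{(M_1+1)t}.
\end{equation}
This proves the Lipschitz bound.

\medskip\noindent{\bf 3.} The difference $\omega^\ve-\omega$ vanishes on $\Sigma_1$ and satisfies
$$\bq\cdot\nabla(\omega^\ve-\omega)-(\omega^\ve-\omega)~=~-\ve\,\bu\cdot\nabla\omega^\ve .$$
Integrate along a characteristic of $\bq$, divide by $\ve$, and let $\ve\to0$. For $z=D\Lambda(\Omega)f$ this gives
\begin{equation}\label{duh}
z(X(t,y))~=~-\int_0^te^{t-s}\,(\bu\cdot\nabla\omega)(X(s,y))\,ds,
\end{equation}
while $z=0$ outside $\D^*$ by step 1. Thus $z$ is linear in $f$. By (\ref{grad}), the right side is at most
$\TC e^t\int_0^te^{(M_1+\mu)s}\,|\bu|\,e^{-\mu s}ds$ in absolute value. The Cauchy--Schwarz inequality yields
$$|z(X(t,y))|^2e^{-2\mu t}~\le~\frac{\TC^2e^{2(M_1+1)t}}{2(M_1+\mu)}\int_0^{T(y)}|\bu(X(s,y))|^2e^{-2\mu s}\,ds .$$
Integrating in $t$ and $y$ as in (\ref{cv}), we obtain $\|z\|^2\le\kappa^2\|\bu\|^2$. \qed

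\subsection{Compactness.}

\begin{lemma}\label{l:2}
There are constants $C_1,\delta_c>0$ such that
\begin{equation}\label{C1}
\|\Ups(\Omega)-\Omega_0\|_\Lip~\le~2C_1\qquad\hbox{for all }\Omega\in\N,
\end{equation}
\begin{equation}\label{dc}
\B_\delta~\doteq~\bigl\{\Omega_0+w\,;~\|w\|_\Lip\le2C_1,~\|w\|\le\delta\bigr\}~\subset~\N
\qquad\hbox{for all }\delta\le\delta_c .
\end{equation}
Each $\B_\delta$ is convex and compact in $L^2$.
\end{lemma}

\noindent{\bf Proof.} Consider the last expression in (\ref{ups}). The first term is bounded in the Lipschitz norm by
Lemma~\ref{l:1}. The second is bounded in $L^2$ and lies in the finite dimensional space $U$. This gives (\ref{C1}).
By the Arzel\`a--Ascoli theorem, the set $\{\|w\|_\Lip\le2C_1\}$ is compact in $\C^{0,1/2}$, hence in $L^2$.
On this set, $w\to0$ in $L^2$ therefore implies $w\to0$ in $\C^{0,1/2}$, and so $\Delta^{-1}w\to0$ in $\C^2$.
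This gives (\ref{dc}). \qed

From now on, $C_1$ and $\delta_c$ are any constants satisfying (\ref{C1})--(\ref{dc}). These are the
properties for which they are chosen in \cite[(4.15)--(4.20)]{BS}, so explicit values can be used.

\section{Construction of the solution}\label{s:4}

\subsection{An invariant set.}

\begin{lemma}\label{l:3}
Let $0<\delta\le\delta_c$, and suppose that $\|PD\Lambda(\Omega)P-AP\|\le\nu$ for all $\Omega\in\B_\delta$. Set
$$p~\doteq~\|\Ups(\Omega_0)-\Omega_0\|+\gamma\,\delta\sqrt{\nu^2+\kappa^2\ve_0^2}\,.$$
If
\begin{equation}\label{crit}
\Big(1+\frac\kappa{\sqrt{\lambda_1}}\Big)\,p~\le~\delta,
\end{equation}
then (\ref{SS})--(\ref{BC}) has a solution with $\overline\Omega\in\C^1$ and $\|\overline\Omega-\Omega_0\|\le\delta$.
\end{lemma}

\noindent{\bf Proof.} The set
$$\K~\doteq~\bigl\{\Omega_0+w\in\B_\delta\,;~\|Pw\|\le p\bigr\}~\subset~\N$$
is nonempty, convex, and compact in $L^2$. Integrating (\ref{key}) along segments shows that $\Ups$ is
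continuous on $\K$. Let $\Omega_0+w\in\K$ and $s\in[0,1]$, and write $L=D\Lambda(\Omega_0+sw)$.
Since $(I-AP)^{-1}$ is the identity on $V$,
$$\frac d{ds}\Ups(\Omega_0+sw)~=~(I-AP)^{-1}\bigl[(PLP-AP)w+LQw\bigr]~+~QLPw .$$
By (\ref{key}) and {\bf (A3)}, the norm of the first term is at most
$$\gamma\bigl(\nu\|Pw\|+\kappa\ve_0\|Qw\|\bigr)~\le~\gamma\,\delta\sqrt{\nu^2+\kappa^2\ve_0^2}\,.$$
The second term is annihilated by $P$. By (\ref{key}) and (\ref{poi}), its norm is at most $\kappa p/\sqrt{\lambda_1}$.
Integration in $s$ gives
$$\bigl\|P\bigl(\Ups(\Omega_0+w)-\Omega_0\bigr)\bigr\|\le p,\qquad\qquad
\|\Ups(\Omega_0+w)-\Omega_0\|\le p+\frac{\kappa\,p}{\sqrt{\lambda_1}}\le\delta .$$
Together with (\ref{C1}), this means that $\Ups(\K)\subset\K$. Schauder's theorem provides a fixed point
$\overline\Omega\in\K$. Then $\overline\Omega=\Lambda(\overline\Omega)$ is a $\C^1$ solution, by Lemma~\ref{l:1}. \qed

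\subsection{The existence theorem.}

It remains to insert the constants of \cite{BS}. Besides $\lambda_1$, $\gamma$, $\ve_0$ and $\delta_c$, we need the following.
\begin{itemize}
\item $\kappa_0$ is the constant of \cite[(4.21)]{BS}, namely
$$\kappa_0~\doteq~\TC\,e^{T_1}\left(\frac{e^{(2M_1+1)T_1}-e^{-2\mu T_1}}{4M_1+4\mu+2}\right)^{1/2}.$$
\item $\delta_2\in\,]0,\delta_c]$ is a radius as in \cite[(4.23)]{BS}:
\begin{equation}\label{d2}
\|PD\Lambda(\Omega)P-AP\|~\le~\kappa_0\ve_0\qquad\hbox{whenever }\|\Omega-\Omega_0\|\le\delta_2 .
\end{equation}
We need this only for $\Omega\in\B_{\delta_2}$.
\item $\lambda_*\doteq\min\{\lambda_1,\gamma^2\}$ enters the smallness condition on $\ve_0$:
\begin{equation}\label{small}
\lambda_1\ve_0\le1,\qquad\qquad\sqrt2\,\kappa_0\Big(\ve_0^2+\frac{\ve_0}{\lambda_*}\Big)^{1/2}\le\frac1{2\gamma}\,.
\end{equation}
Both inequalities are assumed in \cite[(4.25)--(4.26)]{BS}, with $\lambda_1$ in place of $\lambda_*$.
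\end{itemize}

\begin{theorem}\label{t:1}
Assume {\bf (A1)--(A3)}, {\bf (P1)} and (\ref{small}). If the approximate solution $\Omega_0\in U$ satisfies
\begin{equation}\label{res}
\|\Ups(\Omega_0)-\Omega_0\|_{L^2(\D)}~\le~\frac{\delta_2\sqrt{\lambda_1\ve_0}}2\,,
\end{equation}
then (\ref{SS})--(\ref{BC}) has an exact solution, with $\overline\Omega\in\C^1$ and
$$\|\overline\Omega-\Omega_0\|_{L^2(\D)}~\le~\delta_2 .$$
\end{theorem}

\noindent{\bf Proof.} We check (\ref{crit}) for $\delta=\delta_2$ and $\nu=\kappa_0\ve_0$.
Since $\operatorname{div}\bq=-2\mu$, we have $M_1\ge\mu>1/2$. As $T_1\ge1$,
$$\kappa_0^2~=~(M_1+1)\,\frac{2(M_1+\mu)}{2(M_1+\mu)+1}\,\bigl(e^{T_1}-e^{-2(M_1+\mu)T_1}\bigr)\,\kappa^2
~\ge~(e-e^{-2})\,\kappa^2~\ge~2\kappa^2 .$$
Put $\sigma=\sqrt{\lambda_1\ve_0}$, $a=\gamma\kappa_0\sqrt{\ve_0/\lambda_*}$ and $b=\gamma\kappa_0\ve_0$.
Then (\ref{small}) and the definition of $\lambda_*$ give
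\begin{equation}\label{four}
\sigma\le1,\qquad a^2+b^2\le\frac18,\qquad b\le a\sigma,\qquad\frac{\kappa\,\sigma}{\sqrt{\lambda_1}}\le\frac a{\sqrt2}\,.
\end{equation}
Hence $p/\delta_2\le\sigma/2+\sqrt{3/2}\,b\le\sigma$, and
$$\Big(1+\frac\kappa{\sqrt{\lambda_1}}\Big)\frac p{\delta_2}~\le~\frac12+\sqrt{\frac32}\,b+\sqrt{\frac12}\,a
~\le~\frac12+\sqrt{2(a^2+b^2)}~\le~1 .$$
Lemma~\ref{l:3} now applies. \qed

\begin{remark}\label{r:1}{\rm
Two other readings of \cite{BS} are covered as well.

(i) One can repair \cite[(4.22)]{BS} by writing $\sqrt{\lambda_1}$ for $\lambda_1$ from there on, including in (\ref{res}).
The proof above then applies with $\sigma^2=\sqrt{\lambda_1}\,\ve_0$ and $\lambda_*=\sqrt{\lambda_1}$, because (\ref{four}) still holds.

(ii) Suppose that $\ve_0\le1$ bounds $\Delta^{-1}Q$ only as an operator on $L^2$. By the identity in (\ref{poi}),
{\bf (A3)} holds with $\sqrt{\ve_0}$. Lemma~\ref{l:3} then gives the same conclusion from (\ref{d2}) and (\ref{res}), provided that
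$(1+\kappa/\sqrt{\lambda_1})\,(\sqrt{\lambda_1}/2+2\gamma\kappa_0)\sqrt{\ve_0}\le1$.}
\end{remark}

\begin{remark}{\rm
As $\nu,\ve_0\to0$ with the other constants fixed, the residual allowed by (\ref{crit}) tends to
$\delta/(1+\kappa/\sqrt{\lambda_1})$, whereas the threshold in (\ref{res}) tends to zero.
On the other hand, our argument does not give convergence of the iterates $\Ups^n(\Omega_0)$.
That is a by-product of the method of \cite{BS}, but is not part of their theorem.}
\end{remark}

\appendix
\section{Why the smallness condition must be corrected}

We show that Theorem~\ref{t:1} is false if $\lambda_*$ is replaced by $\lambda_1$ in (\ref{small}), for either
reading of {\bf (A3)}. Parameters $k,\ell,N,\eta$ will be fixed in this order, with $0<\ell,\eta\le1$.
Then the integer $n$ tends to infinity.

\medskip\noindent{\bf 1. The data.} In polar coordinates, take
$$\D=\{\ell<r<2\ell\},\qquad\Sigma_1=\{r=2\ell\},\qquad\mu=1,\qquad g=0,\qquad h=\frac k{2n}\sin n\theta .$$
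Let $\psi_1(r)$ be a first Dirichlet eigenfunction of $\{1<r<2\}$, and put $\psi=\eta\ell^2\psi_1(r/\ell)$ and $F=\Delta\psi$.
Define $\varphi(r)$ by $\varphi'=\psi'/r^2$ and $\varphi(2\ell)=0$, and set
$$W=\frac{k\ell}r\sin(n\theta+\varphi(r)),\qquad W_0=\frac{k\ell}r\sin n\theta,\qquad\Omega_0=\frac{F+W}n\,.$$
The field of $F/n$ is $-r\partial_r+\frac{\psi'}{nr}\partial_\theta$, so $\Lambda(F/n)=W/n$.
The norms $\|F\|$ and $\|W-W_0\|$ do not depend on $n$. Up to absolute constants they are comparable to
$\eta\ell$ and $k\eta\ell$. Fix $k$ so that $\|W-W_0\|\ge6\|F\|$ for all $\ell,\eta$.

As $n\to\infty$, the functions $\Omega_0$ stay uniformly Lipschitz and tend to zero uniformly. Hence $\bq_0\to-x$ in $\C^1$.
For large $n$, {\bf (A1)} and {\bf (P1)} hold with $T^*=1$, $M=4$, $\delta_1=\ell/8$, $\TC=k/\ell$, and $F/n\in\N$. Take
$$\gamma=2,\qquad\ve_0=1/\lambda_1,\qquad\delta_2=5\|F\|/n .$$
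The original smallness condition becomes $\kappa_0/\lambda_1\le1/8$. Since $\kappa_0=O(1/\ell)$ and $\lambda_1$ is a
constant multiple of $\ell^{-2}$, we can fix $\ell$ so that it holds and $\lambda_1\ge1$.

Let $E$ be the span of the first $N$ Dirichlet eigenfunctions, where $\lambda_{N+1}>\ve_0^{-2}$, and let $U=E\oplus\R W$.
The sum is orthogonal for large $n$. We have $\Omega_0\in U$, and {\bf (A3)} holds in both readings.

\medskip\noindent{\bf 2. The remaining hypotheses.} Below, $C$ is independent of $n$ and $\eta$.
Let $\Omega\in\N$ and $d=1/n+n\|\Omega-\Omega_0\|$. Because $nW$ is the $\theta$-derivative of a bounded function,
$\|\nabla\Delta^{-1}W\|\le C/n$. Lemma~\ref{l:1} gives
\begin{equation}\label{a1}
\|D\Lambda(\Omega)W\|\le C/n,\qquad\quad\|n\Lambda(\Omega)-W\|=n\|\Lambda(\Omega)-\Lambda(F/n)\|\le Cd .
\end{equation}
Next, let $f,\chi\in E$ be unit vectors and $z=D\Lambda(\Omega)f$. Since $|\bn\cdot\bq|=2\ell$ on $\Sigma_1$, formula (\ref{cv}) yields
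$$\langle\Lambda(\Omega),\chi\rangle=2\ell\int_{\Sigma_1}\!h(y)\int_0^{T(y)}\!e^{-t}\chi(X(t,y))\,dt\,dy,\qquad
\|\Lambda(\Omega)\|^2=2\ell\int_{\Sigma_1}\!h^2\,T(y)\,dy .$$
The derivatives of $X$ and $T(y)$ in the direction $f$ are bounded by $C$, by Gronwall's inequality and transversality.
As $|h|\le C/n$, differentiation gives $|\langle z,\chi\rangle|+|\langle z,n\Lambda(\Omega)\rangle|\le C/n$.
With (\ref{a1}) and $\|z\|\le C$, we get $|\langle z,W\rangle|\le Cd$. Since $\|W\|$ is a fixed positive number,
$$\|PD\Lambda(\Omega)P\|~\le~C\bigl(1/n+n\|\Omega-\Omega_0\|\bigr)\qquad\hbox{for all }\Omega\in\N .$$
In particular $\|A\|\le C/n$, which gives {\bf (A2)}. If $\eta$ is fixed small enough, (\ref{d2}) also follows
for large $n$, for every $\Omega\in\N$ within distance $\delta_2$ of $\Omega_0$.

On $U$ we have $\|u\|_\Lip\le Cn\|u\|$. By (\ref{ups}), $C_1$ and $\delta_c$ can thus be taken independent of $n$, so
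eventually $\delta_2\le\delta_c$. Finally, (\ref{res}) holds for large $n$, because by (\ref{a1})
$$\|\Ups(\Omega_0)-\Omega_0\|~\le~2\|\Lambda(\Omega_0)-\Omega_0\|~\le~\frac2n\Big(\|F\|+\frac Cn\Big)~\le~\frac{\delta_2}2\,.$$

\medskip\noindent{\bf 3. No solution is close enough.} Suppose that, for infinitely many $n$, there is a Lipschitz
solution with $\|\overline\Omega-\Omega_0\|\le\delta_2$. Then $Z=n\overline\Omega$ is bounded in $L^2$, equals $W_0$ on $\Sigma_1$, and satisfies
$$\partial_r\bigl(r(Z-W_0)\bigr)~=~\frac1n\,\bu\cdot\nabla Z,\qquad\qquad\bu=\nabla^\perp\Delta^{-1}Z .$$
Given a smooth $G$, multiply by $r^{-1}\int_\ell^rG(s,\theta)\,ds$ and integrate by parts over $\D$.
Since $\bu$ is divergence free and tangent to $\partial\D$, we obtain
$$|\langle Z-W_0,G\rangle|~\le~\frac Cn\,\|G\|_{\C^1}\|\bu\| .$$
Taking $G$ fixed shows that $Z$, like $W_0$, tends weakly to zero. Hence $\|\bu\|\to0$ by Rellich's theorem.
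Now take $G=W-W_0$, for which $\|G\|_{\C^1}\le Cn$. This gives $\langle Z-W_0,G\rangle\to0$.
But $n(\overline\Omega-\Omega_0)=(Z-W_0)-F-G$, and $F\perp G$. Therefore
$$\liminf_{n\to\infty}\,n\|\overline\Omega-\Omega_0\|~\ge~\|G\|~\ge~6\|F\|,$$
which contradicts $n\delta_2=5\|F\|$. \qed

\end{document}
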